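\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Torsion and monodromy of curves with a given Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Castryck, Streng and Testa gave a condition on a lattice polygon under which, in characteristic $2$, a sufficiently general curve with that Newton polygon has a rational point of order $2$ on its Jacobian. We show that the condition is necessary, and for every polygon we determine the monodromy group of the $2$-torsion, hence its distribution over large finite fields. In every characteristic $p$ we compute the generic $p$-primary torsion. For non-hyperelliptic polygons we prove that it is the only constraint on the $p$-adic monodromy group, leaving aside finitely many polygons if $p=2$. We also disprove a conjecture of the same authors on the Hasse-Witt matrix.
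\end{abstract}

\section{Introduction}

This article takes up a theorem of Castryck, Streng and Testa \cite[Thm.~2]{CST}, which extends a result of Cais, Ellenberg and Zureick-Brown \cite[Thm.~4.2]{CEZB} on plane curves of odd degree. Let $\Delta$ be a two-dimensional lattice polygon. Write $L$ for its set of lattice points, $B$ for those on the boundary and $I$ for those in the interior. A Laurent polynomial
\[ f=\sum_{w\in L}c_w\xx^w,\qquad \xx^{(i,j)}=x^iy^j, \]
that is $\Delta$-non-degenerate (a non-empty open condition, see \cite[\S2]{CST}) defines a smooth projective curve $C_f$ of genus $g=\#I$, with Jacobian $J_f$. We assume that $g\geq1$. Two lattice points are \emph{congruent} if they lie in the same \emph{class} modulo $2\ZZ^2$. Put
\[ s=\#\{\text{classes that meet $I$ but not $B$}\}\in\{0,1,2\}. \]
The hypothesis of \cite[Thm.~2]{CST} amounts to $s\geq1$ (see Remark~\ref{rem:hyp}). Its conclusion is that $J_f(k)[2]\neq0$ for all sufficiently general $f$ over a perfect field $k$ of characteristic $2$.

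This leaves open how large the group $J_f(k)[2]$ is, and what happens when $s=0$. Both are questions about monodromy. In characteristic $p$, let $U$ be the space of non-degenerate $f$ for which $J_f$ is ordinary. The Tate modules $T_pJ_f\cong\ZZ_p^g$ form a local system on $U$, and we write $G\subset\GL_g(\ZZ_p)$ for its monodromy group. We will see that $U\neq\emptyset$, and that $G$ is the same over $\FF_p$ as over $\overline{\FF}_p$. The \emph{generic torsion} $T$ is the group of $p$-primary torsion points of the generic Jacobian over the perfect closure of $\FF_p(c_w:w\in L)$. Thus $T=(\QQ_p/\ZZ_p)^g$ intersected with the fixed points of $G$.

\begin{theorem}\label{thm:two}
Let $p=2$.
\begin{enumerate}
\item[(i)] There is a non-empty open set of Laurent polynomials, defined over $\FF_2$, such that $J_f(k)\supset(\ZZ/2)^s$ for each of its points $f$ over a perfect field $k$. This is optimal: $T[2]\cong(\ZZ/2)^s$.
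\item[(ii)] If $I$ is not collinear, then the image of $G$ in $\GL_g(\FF_2)$ consists of all matrices that fix $T[2]$ pointwise.
\item[(iii)] If $g\geq2$ and $I$ lies on a line containing exactly $m+1$ points of $L$, then this image is the symmetric group $S_m$, acting on the vectors of even weight in $\FF_2^{g+1}$ by permuting $m$ of the coordinates.
\end{enumerate}
\end{theorem}

\noindent The value $s=2$ occurs for instance for the polygons $|i|+|j|\leq n$ with $n\geq3$ odd.

\begin{corollary}\label{cor:prob}
Let $k$ run through the finite fields of characteristic $2$, and choose $f$ uniformly among the $\Delta$-non-degenerate polynomials over $k$. The probability that $J_f(k)[2]\neq0$ tends to $1$ if and only if $s\geq1$. If $I$ is not collinear, then for $0\leq r\leq g-s$
\[ \lim_{\#k\to\infty}\operatorname{Prob}\big(\dim J_f(k)[2]=s+r\big)=\frac{2^{-rs}}{\#\GL_r(\FF_2)}\sum_{j=0}^{g-s-r}\ \prod_{i=1}^{j}\frac{2^{-r-s}}{1-2^i}. \]
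\end{corollary}

\noindent For the square $[0,3]^2$ and for the triangle $E=\conv\{(1,0),(3,1),(0,3)\}$, non-trivial $2$-torsion therefore has limiting probability $32/45$ and $5/7$, respectively. These values were guessed in \cite[\S3]{CST} and supported there by experiment.

Our method sees all $p$-power torsion, in every characteristic. Let $N$ be the index in $\ZZ^2$ of the lattice generated by the differences of points of $B$, and let $N_p$ be its $p$-part.

\begin{theorem}\label{thm:padic}
Let $p$ be any prime.
\begin{enumerate}
\item[(i)] If $p=2$ and $L$ meets all four classes while $B$ does not, then $T\cong\ZZ/N_2\times\ZZ/2$. In all other cases $T\cong\ZZ/N_p$.
\item[(ii)] Suppose that $I$ is not collinear, and if $p=2$ that $g-s\geq3$. Then
\[ G=\{\gamma\in\GL_g(\ZZ_p):\gamma\text{ fixes $T$ pointwise}\}. \]
\end{enumerate}
\end{theorem}

\noindent In particular, if $I$ is not collinear and $p\nmid2N$, then $G=\GL_g(\ZZ_p)$. The condition $g-s\geq3$ removes only finitely many polygons from (ii), all of genus $3$ or $4$. For these, and for collinear $I$, we do not determine the full $p$-adic group. Nor do we treat the distribution for fixed $k$ and growing $\Delta$.

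The $p$-adic monodromy of the general curve of genus $g$ was computed by Ekedahl \cite{Eke}, and that of the $p$-rank strata by Achter and Pries \cite{AP}. Over the complex numbers, the monodromy of curves on smooth toric surfaces was studied by Cr\'etois and Lang \cite{CL} and by Salter \cite{Sal}. The lattice defining $N$ appears in work of Lang and Tyomkin \cite{LT} on Severi varieties. Our proof starts from Stienstra's coordinates on the formal group \cite{Sti}, considered for Laurent polynomials by Vlasenko \cite{Vla}. We rescale them in the way Adolphson and Sperber \cite{AS} rescale the Hasse-Witt matrix, and degenerate along circuits as in \cite{GKZ}. This produces explicit pseudo-reflections in $G$, all written in one basis (Section~\ref{sec:toric}). Sections~\ref{sec:polygons} and~\ref{sec:proof} identify the group they generate. Section~\ref{sec:hw} gives counterexamples to \cite[Conj.~15]{CST}, and Section~\ref{sec:hyp} deals with collinear $I$.

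\section{Monodromy from toric geometry}\label{sec:toric}

Let $M$ be the module of functions $L\to\ZZ_p$ that vanish on $B$, with its standard basis $(e_u)_{u\in I}$. For $e\in M$ and $\mu\in M^*$ we write $e\otimes\mu$ for the map $z\mapsto\mu(z)e$.

A \emph{circuit} $Q\subset\Delta$ is either a lattice segment with exactly three lattice points, or a triangle unimodularly equivalent to
\[ \Upsilon=\conv\{(1,0),(0,1),(-1,-1)\}. \]
It has $d=2$ or $d=3$ vertices and one further lattice point $u$, its \emph{centre}. For a function $z$ from $L$ to an abelian group, put
\[ \lambda_Q(z)=\sum_{v\text{ vertex of }Q}z(v)-d\,z(u). \]
Let $\mu_Q=2\lambda_Q$ if $p=2$ and $Q$ is a triangle, and $\mu_Q=\lambda_Q$ otherwise. If $u\in B$, then $Q$ lies in an edge and $\lambda_Q$ vanishes on $M$.

\begin{proposition}\label{prop:gens}
The space $U$ is non-empty, and its arithmetic and geometric monodromy groups agree. One can identify $T_pJ_f$ with $M$ in such a way that $G$ contains
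\[ \gamma_Q=1+e_u\otimes\mu_Q \]
for every circuit $Q$ with centre $u\in I$. If $Q$ is a triangle, then $G$ contains $1+c\,e_u\otimes\lambda_Q$ for all $c\in\ZZ_p$ such that $1-3c$ is a unit.
\end{proposition}

We will use Igusa's theorem \cite[\S12.6]{KM} in the following form. For a prime $d$, the $p$-adic monodromy group of the universal ordinary elliptic curve with a point of order $d$ is $\ZZ_p^\times$ if $d\neq p$, and $1+p\ZZ_p$ if $d=p$.

\begin{proof}
\emph{Step 1: the formal group.} We follow \cite{Sti}. Let $R$ be obtained from $\ZZ_{(p)}[c_w^{\pm1}]$ by inverting the resultant that defines non-degeneracy, which is non-zero modulo $p$. Let $\mathcal I$ be the ideal sheaf of $C_f$ on the toric surface $\mathcal X/R$ of $\Delta$. Since $\mathcal O_{\mathcal X}$ has no higher cohomology, for a nilpotent $R$-algebra $\mathfrak n$ we have
\[ \widehat{J}_f(\mathfrak n)=H^1(C_f,1+\mathcal O\otimes\mathfrak n)=H^2(\mathcal X,1+\mathcal I\otimes\mathfrak n). \]
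Cohomology on $\mathcal X$ is computed by the complex of sections over the affine charts indexed by the faces of $\Delta$. So $H^2$ is the group of sections over the torus, modulo those that extend over some one-dimensional orbit. In particular $H^2(\mathcal X,\mathcal I)$ has basis $f/(c_v\xx^v)$, $v\in I$, and $f/\xx^v$ has class zero for $v\notin I$. Hence
\[ (\tau_u)_{u\in I}\longmapsto\prod_{u\in I}\Big(1-\tau_u\frac{f}{c_u\xx^u}\Big) \]
is an isomorphism on tangent spaces and gives coordinates on $\widehat J_f$. Applying $-\log$ shows that the logarithm of the resulting formal group law is
\[ \ell_v(\tau)=\sum_{u\in I}\sum_{m\geq1}b_m(u,v)\frac{\tau_u^m}{m},\qquad b_m(u,v)=\text{constant term of }\ \frac{c_v\xx^vf^{m-1}}{(c_u\xx^u)^m}. \]

\emph{Step 2: a partial compactification.} Consider the lattice of affine relations
\[ \Big\{a\in\ZZ^L:\ \sum a_w=0,\ \sum a_ww=0\Big\}. \]
Call a relation \emph{centred at $u$} if $a_u$ is its only negative entry. The centred relations span a rational polyhedral cone. It is pointed, because $\sum a_w|w|^2>0$ for each of them. Let $\mathcal M$ be the monoid of relations in this cone, viewed as monomials $c^a$. Then $Y=\operatorname{Spec}\FF_p[\mathcal M]$ is a normal toric variety with a fixed point $o$.

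Apart from a constant term $1$ when $u=v$, the monomials of $b_m(u,v)$ are relations centred at $u$. So the coefficients of our group law lie in $\QQ[\mathcal M]\cap R=\ZZ_{(p)}[\mathcal M]$, and it defines a formal group $\mathcal G$ over that ring. At $o$ all $b_m$ are the identity matrix, so $\mathcal G_o=\widehat{\mathbf G}_m^{I}$.

Modulo $p$, the matrix $b_p$ describes the Verschiebung on the tangent space. Hence $\mathcal G$ is of multiplicative type over the open set $Y^\circ\ni o$ where $\det b_p\neq0$, and $U\neq\emptyset$. The characters of $\mathcal G$ form a local system on $Y^\circ$ with stalk $M$ at $o$. For ordinary $J_f$, the Weil pairing and the principal polarization identify the character group of $\widehat J_f$ with $T_pJ_f$. Moreover, a dense open subset of $U$ is also a dense open subset of $Y^\circ\times\mathbf G_m^3$. By normality, $G$ is therefore the image of $\pi_1(Y^\circ,o)$ in $\GL(M)$. As Frobenius at $o$ acts trivially, the arithmetic and geometric groups agree.

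\emph{Step 3: a line through $o$.} Let $Q$ be a circuit with centre $u\in I$, and let $a$ be the relation with entries $1$ at its vertices and $-d$ at $u$. We claim that $a$ spans an extremal ray of the cone. Start from the function $|w|^2$ on $L$, and raise its value at $u$ to its average over the vertices of $Q$. Subtract an affine function so that the result vanishes on $Q\cap L$. Then add a large multiple of the distance to $Q$, obtaining a function $\varphi$ that is positive on $L\setminus Q$. By convexity, $\varphi$ pairs positively with every relation centred at a point other than $u$. It pairs non-negatively with those centred at $u$, and gives zero only on multiples of $a$. This proves the claim.

Sending $c^{ja}$ to $t^j$ and all other monomials to $0$ thus defines a ring homomorphism $\ZZ_{(p)}[\mathcal M]\to\ZZ_{(p)}[t]$. It turns every row of $b_m$ other than row $u$ into a row of the identity matrix. Put $\Phi_m=\sum_j\binom{m}{dj}\frac{(dj)!}{j!^d}t^j$. Then $b_m(u,u)$ becomes $\Phi_{m-1}$. By symmetry, $b_m(u,v)$ becomes $(\Phi_m-\Phi_{m-1})/d$ if $v$ is a vertex of $Q$, and the other entries of row $u$ become $0$. For $m=p^n$ and $n\to\infty$ we have, coefficientwise in $\ZZ_p[[t]]$,
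\[ \Phi_m\to1,\qquad\Phi_{m-1}\to\Phi:=\sum_{j\geq0}(-1)^{dj}\frac{(dj)!}{j!^d}t^j. \]
So $b_{p^n}$ tends to a matrix $b_\infty$.

\emph{Step 4: monodromy along the line.} Let $R_1$ be the $p$-adic completion of $\ZZ_p[t,1/\Phi_{p-1}]$. Let $\widetilde R$ be the $p$-adic completion of the union of the connected \'etale covers of $R_1$ cut out by the modules $M/p^n$. Its Galois group is a subgroup of $G$. Since $t=0$ splits completely, the base point gives an embedding $\widetilde R\subset\ZZ_p[[t]]$.

Characters of groups of multiplicative type lift uniquely. So each $\zeta\in M$ gives a character of $\mathcal G$ over $\widetilde R$. It has the form $\exp(-\sum_vz_v\ell_v(\tau))$ for a unique $z\in\widetilde R^I$, and $z|_{t=0}=\zeta$. Let $\sigma$ be the substitution $t\mapsto t^p$. Dwork's integrality criterion, applied on each coordinate axis, gives
\[ b_{p^{n+1}}z\equiv\sigma(b_{p^n}z)\pmod{p^{n+1}}. \]
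Hence $b_\infty z$ is $\sigma$-invariant. It is therefore constant, and equal to $\zeta$. Written out, this says
\[ z_v=\zeta_v\quad(v\neq u),\qquad\lambda_Q(z)=\lambda_Q(\zeta)/\Phi. \]
Taking $\zeta=e_u$, we see that $1/\Phi$ lies in $\widetilde R$ and that the Galois group acts on it through a character $\chi$, which depends only on $d$. An element $\gamma$ thus fixes the coordinates $\zeta_v$ for $v\neq u$ and multiplies $\lambda_Q(\zeta)$ by $\chi(\gamma)$. That is,
\[ \gamma=1+\frac{1-\chi(\gamma)}{d}\,e_u\otimes\lambda_Q. \]
If $d=2$, then $1/\Phi=\sqrt{1-4t}=1-2\theta$ with $\theta^2-\theta+t=0$. This equation is irreducible over $\FF_p(t)$, so $\chi$ takes the value $-1$.

If $d=3$, the case $\Delta=Q$ shows that $\chi$ is the monodromy character of the curve $1+x+y+t/(xy)=0$. Its Weierstrass form $y^2+xy-ty=x^3$ is the generic elliptic curve with a point of order $3$. By Igusa's theorem, $\chi$ takes all unit values of the form $1-3c$.
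\end{proof}

\section{Circuits in lattice polygons}\label{sec:polygons}

\emph{Height} above a lattice line always means lattice distance. Two adjacent lattice points on the line represent both classes of even height. A point of $I$ is \emph{lonely} if it is congruent to no other point of $L$. It is \emph{active} if $p$ is odd or it is not lonely.

\begin{lemma}\label{lem:height}
If a line contains two lattice points of a lattice polygon $P$, and $P$ has points above the line, then $P$ has a lattice point at height $1$. If the line contains three lattice points of $P$, and $P$ has points at height $>1$, then $P$ has a lattice point at height $2$.
\end{lemma}

\begin{proof}
For the first claim, use a unimodular triangulation of a lattice triangle in $P$ based on the line. For the second, take a lattice triangle in $P$ with a base of length $2$ on the line and apex at height $h\geq2$. At height $2$ it contains an interval of length $2(h-2)/h$. This interval contains a lattice point: for $h=2$ it is the apex, for $h=3$ its ends lie in $\frac13\ZZ^2$, and for $h\geq4$ its length is at least $1$.
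\end{proof}

\begin{lemma}\label{lem:lonely}
\begin{enumerate}
\item[(i)] If $q\in L$ is alone in its class and $I\neq\{q\}$, then $q$ is a vertex of a triangular circuit.
\item[(ii)] If $L$ meets all four classes, then $\Delta$ contains a triangular circuit.
\item[(iii)] If $I$ is not collinear and has two lonely points, then $\Delta$ is equivalent to
\[ \Delta_*=\conv\{(-1,-1),(2,0),(0,2)\}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every segment from $q$ to another point of $L$ is primitive. So a point of $I\setminus\{q\}$ is interior to some lattice triangle $qab\subset\Delta$. Among the triangles with vertex $q$ that have an interior lattice point, take one of least area. Then $ab$ is primitive, since otherwise we could subdivide. If $c\neq c'$ are interior lattice points, minimality forces $c'\in abc$ and $c\in abc'$, which is impossible. So the triangle is equivalent to $\Upsilon$.

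(ii) Take a minimal subpolygon $P$ that meets all classes and has an interior lattice point. If one of its vertices is alone in its class in $P$, apply (i). Otherwise $P$ is minimal among all polygons with an interior lattice point. By Steinitz's theorem, it is then a triangle, or a quadrilateral whose diagonals meet in that point. In both cases a second interior lattice point would yield a smaller polygon. Inspecting the sixteen polygons with one interior lattice point leaves $\Upsilon$, $\conv\{(\pm1,0),(0,\pm1)\}$ and $\conv\{(0,1),(\pm1,-1)\}$. The last two miss a class.

(iii) By Lemma~\ref{lem:height} for $\conv I$, we may assume that the lonely points are $(1,0)$ and $(0,1)$ and that $0\in I$. No other point $(i,j)\in L$ has $i+j$ odd. By Lemma~\ref{lem:height}, the origin is then the only point of $L$ with $i+j=0$. Choose $q\in L$ with $i+j<0$ maximal. The triangles spanned by $0$, $q$ and a lonely point have no further lattice points, so $q=(-1,-1)$.

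Since $(1,0)\in I$, some $(i,j)\in L$ has $i-j\geq2$. If $j\leq-1$, convexity with $(1,0)$ and $q$ gives $(0,-1)\in L$. If $j\geq1$, convexity with the lonely points gives $(2,1)\in L$. Both are impossible, so $(i,j)=(2,0)$. Likewise $(0,2)$ is the unique point of $L$ with $j-i\geq2$. Any further point of $L$ lies on the diagonal. Finally $\pm(2,2)\notin L$, as one sees by taking midpoints with $(2,0)$.
\end{proof}

Let $\Lambda\subset M^*$ be the span of all $\mu_Q$.

\begin{lemma}\label{lem:affine}
\begin{enumerate}
\item[(i)] A function $y$ from $L$ to an abelian group with $\lambda_Q(y)=0$ for all circuits $Q$ is affine.
\item[(ii)] Suppose that $I$ is not collinear, and if $p=2$ that $\Delta$ is not equivalent to $\Delta_*$. Then $\Lambda$ is spanned by the $\mu_Q$ with active centre.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P_0\subset\Delta$ be a triangular circuit if $L$ meets all four classes, and a unimodular triangle otherwise. After subtracting an affine function, $y$ vanishes on $P_0$. Pass from $P_0$ to $\Delta$ through polygons $P_i$, adding one lattice point $q$ at a time. Each $q$ is congruent to an earlier point $q'$. The first three lattice points on the segment from $q$ to $q'$ form a circuit, which gives $y(q)=0$.

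(ii) We may assume that $p=2$ and that there is exactly one lonely point $u$. We first show that (i) holds without using the circuits centred at $u$. By Lemma~\ref{lem:lonely}(i) we can take $P_0$ with vertices $u=(0,0)$, $(1,1)$, $(2,-1)$ and centre $a=(1,0)$.

The induction can only stall at a point $q$ for which every choice of $q'$ gives a circuit centred at $u$. In that case the new polygon has three lattice points on the line $qu$, and none at non-zero even height. By Lemma~\ref{lem:height} its interior lattice points lie on that line. Hence $q=(-1,0)$.

By Lemma~\ref{lem:height} and the symmetry of $P_0$, we may assume that $L$ has a point $w$ at height $2$. It is congruent to $a$ and $q$, so $L$ has at least two points at height $1$. As $(2,0)\notin L$, we have $(2,1)\notin L$, and therefore $(0,1)\in L$. The circuit from $(2,-1)$ to $(0,1)$ gives $y(0,1)=0$. So $y$ vanishes at height $1$. The circuit from $a$ to $w$ gives $y(w)=0$, and the one from $w$ to $q$ gives $y(q)=0$. Thus the induction goes through.

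Now let $z\in M\otimes\QQ_2/\ZZ_2$ be killed by all $\mu_Q$ not centred at $u$. By duality it suffices to show that $z$ is killed by the others. We have just seen that $y=2z$ is affine, which takes care of triangles. Let $Q$ be a segment with ends $v,v'$ and centre $u$. By Lemma~\ref{lem:height}, $L$ has a point $w$ at height $\pm2$ above $Q$, and it is congruent to $v$. Let $m$ and $m'$ be the midpoints of $vw$ and $v'w$. Then
\[ \lambda_Q(z)=y(m)+y(m')-y(w)-y(u)=0, \]
because $m+m'=w+u$.
\end{proof}

For $v,u\in I$, draw an \emph{arrow} $v\to u$ if there is a circuit $Q$ with vertex $v$ and centre $u$ such that $\mu_Q(e_v)=1$. Call it \emph{straight} if $Q$ is a segment. For $p=2$ all arrows are straight. No straight arrow leaves a lonely point.

\begin{lemma}\label{lem:reach}
Suppose that $I$ is not collinear. Every point of $I$ can be reached from any non-lonely point along straight arrows, and from any active point along arrows.
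\end{lemma}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:lonely}(i), (iii). Indeed, for odd $p$ each lonely point has an arrow to a non-lonely one; in $\Delta_*$ these arrows come from $\Upsilon$.

Let $S$ be the set of points reachable along straight arrows from a non-lonely point, including that point. Then
\begin{equation}\label{eq:star}
\text{every lattice point strictly between a point of $S$ and a point of $L$ lies in $S$.}
\end{equation}
The set $S$ contains an end and the centre of some segment circuit. By Lemma~\ref{lem:height}, $L$ has a point at height $\pm2$ above it, and this point is congruent to one of those two. So by \eqref{eq:star}, $S$ is not collinear.

Next, $S$ contains all lattice points of $\conv S$. If not, take a triangle of least area with vertices in $S$ that contains a lattice point outside $S$. It contains no other point of $S$. By \eqref{eq:star} its vertices lie in three different classes, and its other lattice points lie in the fourth. So there is only one other lattice point, and we may assume that the triangle is $\Upsilon$ and $0\notin S$. Then $(1,1)\notin L$ by \eqref{eq:star}, so no point of $L$ has both coordinates positive. By symmetry, $L$ lies on the three rays through the vertices of $\Upsilon$. These vertices are interior, so $2\Upsilon\subset\Delta$. But $(1,1)\in2\Upsilon$, a contradiction.

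Suppose that $S\neq I$. Then some edge of $\conv S$ has $S$ at heights $\leq0$ and a point of $I$ above it. By Lemma~\ref{lem:height}, $I$ has a point $u$ at height $1$, and $S$ has a point $r$ at height $-1$. By \eqref{eq:star}, $L$ has no point at positive even height. Let $q\in L$ have the least height $\geq2$; this height is odd. Taking midpoints, we see that $q$ is congruent neither to a point of $L$ at height $1$ nor to a point of $S$ at height $-1$. Hence $u$ and $r$ are the only such points, and they are congruent to each other. Their midpoint lies in $S$.

We may thus assume that $u=(0,1)$, $r=(0,-1)$ and $(0,0),(1,0)\in S$. Lemma~\ref{lem:height} for the vertical axis gives a point $(2,j)\in L$. If $j\geq1$, then $(1,1)\in L$, against the uniqueness of $u$. If $j=0$, then $L$ has a point at height $2$ by Lemma~\ref{lem:height}. If $j\leq-1$, then the midpoint with $(0,0)$ or $(0,-1)$ is a point $(1,j')\in S$ with $j'\leq-1$. So $(1,-1)\in S$, against the uniqueness of $r$.
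\end{proof}

\begin{lemma}\label{lem:turn}
Under the hypotheses of Theorem~\ref{thm:padic}(ii), there are a segment circuit $Q$ with centre $u\in I$ and a straight arrow $u\to u'$ with $u'\notin Q$. If $p=2$, we can arrange that $Q$ has an end in $I$ and that $u'$ is not lonely.
\end{lemma}

\begin{proof}
For $\Delta_*$ we have $g-s=1$, so $p$ is odd; take $Q$ on the diagonal and $u'=(1,0)$. Otherwise there is at most one lonely point. By Lemma~\ref{lem:reach} some walk along straight arrows visits all of $I$, so it has two consecutive arrows that are not parallel. For $p=2$ we apply the same argument to the non-lonely points, and must check that they are not collinear.

Suppose they are, so that the lonely point is the only point of $I$ off their line. If two points of $I$ on the line are congruent, then no point of $L$ off the line is in their class, since it would give two interior midpoints. But $L$ has a point at height $\pm2$, by Lemma~\ref{lem:height}. So the line contains at most three points of $I$, and if it contains three, then the class of the outer two misses $B$. Thus either $g=3$ and $s\geq1$, or $g=4$ and $s=2$. Both contradict $g-s\geq3$.
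\end{proof}

\section{Proof of the main results}\label{sec:proof}

Put $\omega=dx/(xy\,\partial f/\partial y)$. The forms $\xx^u\omega$ with $u\in I$ are a basis of the regular differentials on $C_f$ \cite[Cor.~2.6, 2.7]{CDV}. In characteristic $2$, the formula of St\"ohr and Voloch \cite[Thm.~1.1]{SV} for the Cartier operator reads
\begin{equation}\label{eq:cartier}
\mathcal C(h\omega)=\sqrt{(fh)_0}\ \omega.
\end{equation}
Here $h_\varepsilon$ denotes the sum of the terms of $h$ whose exponent lies in the class $\varepsilon$.

\begin{proof}[Proof of Theorems~\ref{thm:two}(i) and~\ref{thm:padic}(i)]
We first construct torsion points. Let $p=2$, and let $\varepsilon$ be one of the $s$ classes that meet $I$ but not $B$. Then $f_\varepsilon\omega$ is regular, and it is fixed by $\mathcal C$ because $(ff_\varepsilon)_0=f_\varepsilon^2$. The regular differentials fixed by $\mathcal C$ form a Galois module isomorphic to $J_f[2](\overline k)$ \cite[Prop.~10]{Ser}. So $J_f(k)\supset(\ZZ/2)^s$ on the open set where these $f_\varepsilon$ are all non-zero.

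For any $p$, choose coordinates in which some edge is horizontal. Then all edge directions are horizontal modulo $N$, so the divisor of $x$ on $C_f$ is divisible by $N$. On the generic curve $dx\neq0$, so $x$ is not a $p$th power. Hence $N_p^{-1}\operatorname{div}x$ defines a point of order $N_p$ in $T$.

In the other direction, Proposition~\ref{prop:gens} gives
\[ T\subset T':=\{z\in M\otimes\QQ_p/\ZZ_p:\mu_Q(z)=0\text{ for all }Q\}. \]
The affine functions in $T'$ are those that vanish on $B$, and they form a cyclic group of order $N_p$. For odd $p$ this is all of $T'$ by Lemma~\ref{lem:affine}(i), so $T=T'\cong\ZZ/N_p$.

Let $p=2$. An element of $T'[2]$ is constant on classes, so $T'[2]$ has rank $s$. For $z\in T'$ the function $2z$ is affine. So $z$ is the sum of an affine function and a function with values in $\frac12\ZZ/\ZZ$ that is constant on classes. Hence the affine functions have index at most $2$ in $T'$, and index $1$ if $L$ misses a class. If $B$ meets all classes, then $s=0$ and $T'=0$. In the remaining case $\#T'\leq2N_2$, with $s=1$ if $N$ is odd and $s=2$ if $N$ is even. The points constructed above then generate a group $\ZZ/N_2\times\ZZ/2$. So in all cases $T=T'$, with the stated structure.
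\end{proof}

\begin{remark}\label{rem:hyp}
The solutions of the congruences in \cite[Lem.~1]{CST} are the classes that miss $B$. By \cite[Lem.~9]{CST}, under the hypotheses of \cite[Thm.~2]{CST} one of them meets $L$. For the polygons excluded there, none does. So those hypotheses hold exactly when $s\geq1$.
\end{remark}

Since $T=T'$, the module $\Lambda$ is the annihilator of $T$. So $G$ is contained in the pointwise stabilizer of $T$, which is
\[ H=\GL(M)\cap(1+M\otimes\Lambda). \]
For $p=2$ put $V=M/2M$, and let $V_0\subset V$ be the common kernel of $\Lambda$. It corresponds to $T[2]$, and is spanned by the indicator functions of the $s$ classes. Modulo $2$, each $\gamma_Q$ is trivial or a transvection.

\begin{lemma}\label{lem:irr}
Let $p=2$, and suppose that $I$ is not collinear and $\Delta$ is not equivalent to $\Delta_*$. Then every proper subspace $W\subset V$ that is stable under all $\gamma_Q$ lies in $V_0$.
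\end{lemma}

\begin{proof}
If $W\not\subset V_0$, then by Lemma~\ref{lem:affine}(ii) some $\mu_Q$ with active centre $u$ is non-zero on $W$. So $e_u\in W$. Following arrows, Lemma~\ref{lem:reach} gives $W=V$.
\end{proof}

Given a decomposition $M=F\oplus F'$, we view $\GL(F)$ as acting trivially on $F'$, and $F^*$ as the annihilator of $F'$.

\begin{lemma}\label{lem:seed}
Under the hypotheses of Theorem~\ref{thm:padic}(ii), there is a decomposition $M=F\oplus F'$ with $\SL(F)\subset G$. If $p=2$, then $F$ has rank $3$. If $p$ is odd, then $F$ has rank $2$ and $F^*$ contains $\lambda_Q$ for some segment $Q$ with centre in $I$.
\end{lemma}

\begin{proof}
Take $Q,u,u'$ from Lemma~\ref{lem:turn}, let $Q'$ be the segment giving the arrow, and put $\alpha=\lambda_Q$. Since $\alpha(e_u)=-2$ and $\alpha(e_{u'})=0$, we have
\[ \gamma_{Q'}\gamma_Q\gamma_{Q'}^{-1}\gamma_Q=\big(1+(e_u+e_{u'})\otimes\alpha\big)(1+e_u\otimes\alpha)=1-e_{u'}\otimes\alpha. \]
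So $G$ contains the transvection $\kappa=1+e_{u'}\otimes\alpha$.

Let $p$ be odd, and follow a path of arrows from $u'$ to $u$ until it first meets $Q$. Consider an arrow $v\to v'$ on it, with generator $\gamma=1+e_{v'}\otimes\mu$, and assume that $1+e_v\otimes\alpha\in G$. Conjugating by $\gamma$ gives
\[ 1+(e_v+e_{v'})\otimes\alpha'\in G,\qquad\alpha'=\alpha-\frac{\alpha(e_{v'})}{\det\gamma}\,\mu. \]
If $v'\notin Q$, then $\alpha'=\alpha$, so $1+e_{v'}\otimes\alpha\in G$ and we continue. If $v'\in Q$, then $\alpha(e_{v'})\in\{1,-2\}$, so $\alpha(e_v+e_{v'})$ and $\alpha'(e_v)$ are units. The two transvections then topologically generate $\SL(F)$, where $F=\langle e_v,e_{v'}\rangle$ and $F'=\ker\alpha\cap\ker\alpha'$.

Let $p=2$. By Lemma~\ref{lem:irr}, the $\gamma_Q$ generate an irreducible subgroup of $\SL(V/V_0)$. McLaughlin \cite{McL} proved that an irreducible subgroup of $\SL_n(\FF_2)$ generated by transvections either is $\SL_n(\FF_2)$ or lies in a symplectic group. In a symplectic group over $\FF_2$, a transvection is determined by its fixed hyperplane. But $\gamma_Q$ and $\kappa$ induce transvections of $V/V_0$ with the same hyperplane. They are distinct, because $\lambda_{Q'}(e_u-e_{u'})$ is odd. So $G$ surjects onto $\SL(V/V_0)$.

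Choose conjugates $1+\xi_i\otimes\alpha_i$ of $\kappa$, for $i=1,2,3$, that lift the elementary matrices in positions $(1,2)$, $(2,3)$ and $(3,1)$. Then $(\alpha_i(\xi_j))$ is invertible, so $M=F\oplus F'$ with $F=\langle\xi_1,\xi_2,\xi_3\rangle$ and $F'=\bigcap\ker\alpha_i$. The three elements generate $\SL(F)$ modulo $2$. The group they generate therefore contains a transvection $1+\xi\otimes\phi$ above each transvection of $\SL_3(\FF_2)$, along with its powers $1+2^j\xi\otimes\phi$. Modulo $2$, the matrices $\xi\otimes\phi$ span the matrices of trace zero. By successive approximation, the group is dense in $\SL(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padic}(ii)]
\emph{Step 1: enlarging $F$.} Take $F$ from Lemma~\ref{lem:seed}, and note that $F^*\subset\Lambda$ because $\SL(F)\subset H$. As $G$ is closed, we have submodules
\begin{align*}
X&=F\oplus\{\xi\in F':1+\xi\otimes\phi\in G\text{ for all }\phi\in F^*\}\subset M,\\
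\Xi&=F^*\oplus\{\phi\in F'^*:1+\xi\otimes\phi\in G\text{ for all }\xi\in F\}\subset\Lambda.
\end{align*}
For $\xi=\xi_F+\xi'\in F\oplus F'$ and $\phi\in F^*$ we have
\begin{equation}\label{eq:factor}
1+\xi\otimes\phi=(1+\xi_F\otimes\phi)(1+\xi'\otimes\phi).
\end{equation}
The group $\SL(F)$ is transitive on the primitive elements of $F^*$. So if $\phi\in F^*$ is primitive and $\phi(\xi)=0$, then $1+\xi\otimes\phi\in G$ if and only if $\xi\in X$.

We claim that for $\gamma=1+e\otimes\mu\in G$,
\begin{equation}\label{eq:grow}
\mu(X)=\ZZ_p\ \Longrightarrow\ e\in X,\qquad\qquad\Xi(e)=\ZZ_p\ \Longrightarrow\ \mu\in\Xi.
\end{equation}
By transposition it suffices to prove the first implication. Suppose we can find $\xi\in X$ and a primitive $\phi\in F^*$ such that $\phi(e)=0$, $\mu(\xi)$ is a unit, and $\beta=1+\xi\otimes\phi\in G$. Then
\[ \gamma\beta\gamma^{-1}\beta^{-1}=1+\frac{\mu(\xi)}{1+\phi(\xi)}\,e\otimes\phi, \]
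so $e\in X$. For $p=2$, choose $\xi$ first, and then $\phi$ killing both $\xi$ and $e$. This is possible because $F$ has rank $3$.

For odd $p$, first consider the generator $\gamma_Q=1+e_u\otimes\lambda_Q$ with $\lambda_Q\in F^*$. Take a primitive $\phi$ killing $e_u$. Since $\lambda_Q(e_u)=-2$, the forms $\phi$ and $\lambda_Q$ are a basis of $F^*$. So there is $\xi\in F$ with $\phi(\xi)=0$ and $\lambda_Q(\xi)=1$, and we get $e_u\in X$. By \eqref{eq:factor}, $G$ now contains an element of $\GL(F)$ of determinant $-1$, hence all such elements. For general $\gamma$, again take a primitive $\phi$ killing $e$. By \eqref{eq:factor}, $1+\xi\otimes\phi\in G$ for all $\xi\in X$ with $\phi(\xi)\in\{0,-2\}$. These $\xi$ span $X$, so $\mu(\xi)$ is a unit for one of them. This proves \eqref{eq:grow}.

\emph{Step 2: $X=M$ and $\Xi=\Lambda$.} By Lemma~\ref{lem:affine}(ii), some circuit $Q$ with active centre $u$ has $\mu_Q(F)=\ZZ_p$. So $e_u\in X$ by \eqref{eq:grow}. If $e_v\in X$ and $v\to v'$ is an arrow, then $e_{v'}\in X$, again by \eqref{eq:grow}. Lemma~\ref{lem:reach} gives $X=M$.

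Dually, the set of $u\in I$ with $\Xi(e_u)=\ZZ_p$ is non-empty, and by \eqref{eq:grow} it is closed under following arrows backwards. So it contains all active points. Then $\Xi$ contains every $\mu_Q$ with active centre, and $\Xi=\Lambda$.

\emph{Step 3: determinant one.} Choose a basis of $M$, adapted to $F\oplus F'$ and starting in $F$, such that $\Lambda$ is spanned by multiples $d_j$ of the dual basis vectors. Then $H$ consists of the invertible matrices $\gamma$ for which column $j$ of $\gamma-1$ is divisible by $d_j$, for all $j$. By Step 2, $G$ contains all elementary matrices of $H$ in the first row and in the first column. Taking commutators, it contains all elementary matrices of $H$.

Modulo $p$, an element of $H$ is block triangular, with an invertible block on the indices for which $d_j$ is a unit and the identity on the others. So elementary operations make its leading principal minors units, after which column operations within $H$ make it diagonal. For a unit $a\equiv1\pmod{d_j}$, the matrix $\operatorname{diag}(a^{-1},a)$ in positions $1,j$ is a product of elementary matrices of $H$, by the usual $2\times2$ identity. Hence $G\supset H\cap\SL(M)$.

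\emph{Step 4: determinants.} It remains to show that $\det G=\ZZ_p^\times$. Segments give the determinant $-1$. If $L$ meets all four classes, then Lemma~\ref{lem:lonely}(ii) and Proposition~\ref{prop:gens} give all units of the form $1-3c$, and we are done.

Otherwise $\Delta$ is equivalent to $E$, by the classification in the proof of \cite[Lem.~9]{CST}. The curves are then plane quartics. The local system extends over the nodal quartics with ordinary Jacobian, as the character group of the formal group of $\operatorname{Pic}^0$. By normality this does not change $G$. On the locus $c_{3,1}=0$, the quartic is the union of a line and the cubic
\[ c_{1,0}Z^2+c_{1,1}YZ+c_{0,3}Y^3+c_{1,2}Y^2+c_{2,1}Y=0. \]
This is the general Weierstrass equation with a point of order $2$ at the origin. Here $\operatorname{Pic}^0$ is an extension of the elliptic curve by a torus, so up to sign the determinant is the monodromy character of the cubic. By Igusa's theorem that character is onto $\ZZ_p^\times$.
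\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(ii)]
If $g-s\geq3$, reduce Theorem~\ref{thm:padic}(ii) modulo $2$.

If $g-s=2$, then by Lemma~\ref{lem:irr} the $\gamma_Q$ generate $\GL(V/V_0)=\GL_2(\FF_2)$. The elements of $G$ that are trivial on $V/V_0$ give a $\GL_2(\FF_2)$-submodule of $\Hom(V/V_0,V_0)$. It must be $\Hom(V/V_0,V_1)$ for some subspace $V_1\subset V_0$. Then $G$ acts on $V/V_1$ through $\GL_2(\FF_2)$, whose standard module is projective. So $V_0/V_1$ has a stable complement, and Lemma~\ref{lem:irr} forces $V_1=V_0$.

If $g-s=1$, then $g=3$ and $s=2$, so there are two lonely points and we may take $\Delta=\Delta_*$. The segments centred at $(1,0)$ and $(0,1)$ give two transvections that generate the pointwise stabilizer of $V_0$.
\end{proof}

\subsubsection*{Growing field size.}
As $\#k\to\infty$, the proportion of non-degenerate $f$ that lie in $U$ tends to $1$. Since the arithmetic and geometric monodromy groups agree, Chebotarev's theorem \cite[Thm.~9.7.13]{KS} applies. For every $n$, it shows that $J_f(k)[p^n]$ is distributed in the limit as the kernel of $\gamma-1$ on $M/p^n$, with $\gamma$ uniform in $G$.

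\begin{proof}[Proof of Corollary~\ref{cor:prob}]
Suppose that $I$ is not collinear. For $m\leq g-s$, Theorem~\ref{thm:two}(ii) shows that $G$ is transitive on the $m$-tuples in $V$ that are independent modulo $V_0$. So on average $\gamma$ fixes one such tuple. Each $m$-dimensional subspace of $\ker(\gamma-1)/V_0$ accounts for $2^{ms}\#\GL_m(\FF_2)$ of them. Hence the expected number of these subspaces is $2^{-ms}/\#\GL_m(\FF_2)$. M\"obius inversion on the lattice of subspaces gives the probability
\[ \sum_{j=0}^{g-s-r}(-1)^j2^{\binom j2}\binom{r+j}{r}_{\!2}\,\frac{2^{-(r+j)s}}{\#\GL_{r+j}(\FF_2)}, \]
which simplifies to the stated expression.

If $s\geq1$, the probability of non-trivial $2$-torsion tends to $1$ by Theorem~\ref{thm:two}(i). If $s=0$, then $g\geq2$, because $\GL_1(\FF_2)$ is trivial. For non-collinear $I$ the limit is less than $1$, since $\GL_g(\FF_2)$ has elements without non-zero fixed vectors. For collinear $I$ see Section~\ref{sec:hyp}.
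\end{proof}

\section{The rank of the Hasse-Witt matrix}\label{sec:hw}

Let $p=2$, and let $\rho$ be the number of points of $L$ whose class misses $B$. When some class misses $B$, \cite[Conj.~15]{CST} predicts that the Hasse-Witt matrix of $C_f$ has rank at least $g-\rho$, with equality if and only if the coefficients of $f$ at these $\rho$ points all vanish. The conjecture is proved there for plane curves of odd degree, for hyperelliptic curves of odd genus and for the excluded polygons. In general both of its assertions fail.

\begin{theorem}
For odd $n\geq1$, the polynomial
\[ f=(x+1)(y^3+x^{2n}y)+(x^{n+1}+x)y^2+1\in\FF_2[x,y] \]
is non-degenerate, with $g=3n$ and $\rho=(n+1)/2$. Its Hasse-Witt matrix has rank at most $g-n$. For $n\geq3$ this is less than $g-\rho$. For $n=1$ the rank equals $g-\rho$, although the coefficient in question is non-zero.
\end{theorem}

\begin{proof}
The Newton polygon has vertices $(0,0)$, $(2n+1,1)$, $(1,3)$ and $(0,3)$. Its interior lattice points are $(i,1)$ for $1\leq i\leq2n$ and $(i,2)$ for $1\leq i\leq n$. Only the class of $(1,0)$ misses $B$. This gives $g$ and $\rho$, and we note that $c_{1,2}=1$.

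Up to monomials, the edge polynomials are $1+x^{2n+1}y$, $y^2+x^ny+x^{2n}$, $1+x$ and $1+y^3$. They are all non-singular on the torus. Further,
\[ \frac{\partial f}{\partial y}=(x+1)(y+x^n)^2,\qquad\frac{\partial f}{\partial x}=y(y+x^n)^2+y^2,\qquad f(1,y)=1. \]
So $f$ is non-degenerate.

For $0\leq i<n$, the polynomial $h=(x+1)x^{2i+1}y$ is supported on $I$. The terms of $fh$ of even degree in $y$ sum to $(x+1)^2x^{2i+1}(y^4+x^{2n}y^2)$, and all of them have odd degree in $x$. By \eqref{eq:cartier}, $\mathcal C$ kills these $n$ independent forms $h\omega$. For $n=1$ the curve is a smooth plane quartic, so its rank is at least $2$ by \cite[Cor.~3.2]{SV}.
\end{proof}

\section{Hyperelliptic curves}\label{sec:hyp}

For collinear $I$, the result follows from the explicit description of the $2$-torsion in \cite[\S5]{CST}.

\begin{proof}[Proof of Theorem~\ref{thm:two}(iii)]
By Koelman's classification \cite[Ch.~4]{Koe}, we may assume that $I=\{(1,0),\dots,(g,0)\}$ and that $\Delta$ lies between the heights $-1$ and $1$. Write $f=a(x)y+h(x)+b(x)y^{-1}$. Then $C_f$ has the model $y^2+hy=ab$, with $\deg h\leq g+1$ and $\deg ab\leq2g+2$.

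View $h$ as a binary form of degree $g+1$. It has $m+1$ consecutive generic coefficients. So it has $m$ simple roots permuted by the full symmetric group, and $g+1-m\leq2$ further simple roots, fixed among $0$ and $\infty$. By the proof of \cite[Thm.~23]{CST}, the Galois module $J_f[2](\overline k)$ consists of the subsets of even size of these $g+1$ roots.
\end{proof}

In this setting, $s=0$ holds exactly when $g$ is even and both $(0,0)$ and $(g+1,0)$ lie in $\Delta$. Then $m=g+1$ is odd, and a permutation preserves no non-empty subset of even size if and only if it is an $m$-cycle. So the limiting probability of non-trivial $2$-torsion is $g/(g+1)$, the value found in \cite[Cor.~27]{CST} for the full hyperelliptic family. This completes the proof of Corollary~\ref{cor:prob}.

\end{document}
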